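# A short Gaussian proof of Pestov's theorem on amenable representations and the unit sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov characterised the unitary representations whose unit sphere has Milman's concentration property, in terms of amenability in the sense of Bekka. We give a short, self-contained proof of the full theorem. One application of the Hahn–Banach theorem produces an almost invariant density operator of small norm. A Gaussian vector with this covariance then yields the concentration property. No Følner projections, spherical isoperimetry or geometry of pairs of subspaces are needed.

## 1. Introduction

Let a group $G$ act by unitary operators on a complex Hilbert space $H\neq 0$ with unit sphere $S$. We make no countability, separability or continuity assumptions. We write $g$ both for a group element and for its operator.

The representation is **amenable** [B] if there is a state $\varphi$ on $B(H)$ that is *invariant*, meaning that $\varphi(g^*Tg)=\varphi(T)$ for all $g\in G$ and $T\in B(H)$.

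A set $A\subseteq S$ is **essential** if for every finite $F\subseteq G$ and every $\varepsilon>0$ there is $x\in S$ with
$$\operatorname{dist}(gx,A)<\varepsilon\qquad\text{for all }g\in F.$$
Equivalently, finitely many translates of an $\varepsilon$-neighbourhood of $A$ in $S$ always have a common point. The pair $(S,G)$ has the **concentration property** if every finite cover of $S$ has an essential member.

Let $C_u^b(S)$ be the algebra of bounded uniformly continuous complex functions on $S$. A *mean* is a state on this algebra. The multiplicative means are the points of the Samuel (maximal uniform) compactification of $S$.

**Theorem** (Pestov [P, Theorems 6.4 and 7.1, Proposition 2.1]). *The following are equivalent.*

* **(a)** *$(S,G)$ has the concentration property.*
* **(b)** *$C_u^b(S)$ has a $G$-invariant multiplicative mean; that is, $G$ fixes a point of the Samuel compactification of $S$.*
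* **(c)** *Either $H$ has a non-zero invariant vector, or $\dim H=\infty$ and every subrepresentation of finite codimension is amenable.*

The other main results of [P] follow in a few lines and are derived in Section 5.

### Previous work

Gromov and Milman [GM] introduced the use of concentration of measure to find fixed points. They proved (a) for compact groups and for abelian groups when $\dim H=\infty$. Pestov treated discrete amenable groups in [P0] and the general case in [P].

The hard implication is (c)⇒(a). Its proof in [P] has four ingredients:

1. Bekka's Følner theorem [B, Theorem 6.2], based on techniques of Connes [C], which gives almost invariant projections of finite rank.
2. An argument on Grassmannians showing that the ranks can be made arbitrarily large [P, Lemma 6.3].
3. A comparison of the unit spheres of two nearby subspaces, using principal angles and random orthonormal bases [P, Lemmas 5.2, 5.4 and 5.5].
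4. Lévy's concentration inequality on spheres.

The most recent treatment I know is that of Kahl and Schneider [KS]. They give a detailed proof of ingredient 2 in an appendix. They also recast ingredient 3 as a mass transportation estimate, obtained by conjugating one projection to the other by a suitable unitary. They use ingredients 1 and 4 as cited theorems. I know of no earlier proof that avoids Følner projections.

### What is new

The theorem is Pestov's. The contribution here is a proof of (c)⇒(a) that uses none of these four ingredients.

Projections are needed in [P] because the measures used there live on spheres of subspaces. Gaussian measures exist for every positive finite-rank covariance, and the conditions we need on the covariance are *convex*. So one separation argument (Lemma 2), applied to a state that vanishes on compact operators (Lemma 1), replaces ingredients 1 and 2. Additivity of Gaussian covariances replaces ingredient 3, and a first-moment estimate replaces ingredient 4 (Lemma 3).

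The individual tools are classical. Lemma 1 examines the normal part of a state. Lemma 2 is Day's convexity argument [D], used for operators in [C] and [B], with an extra coordinate that controls the operator norm. The rotation in Lemma 3 is due to Maurey and Pisier [Pi]. All three lemmas are proved in full, using only basic functional analysis and elementary properties of Gaussian vectors.

**Notation.** Inner products are linear in the first variable, and $x\otimes y$ is the operator $z\mapsto\langle z,y\rangle x$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm. The orthogonal projection onto $E$ is $P_E$. A **density** is a positive finite-rank operator of trace $1$.

## 2. Almost invariant densities of small norm

**Lemma 1.** *Suppose that $\dim H=\infty$ and every subrepresentation of finite codimension is amenable. Then some invariant state on $B(H)$ vanishes on all compact operators.*

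*Proof.* The finite-dimensional invariant subspaces $E$, including $0$, are directed by inclusion. For each of them, compose the compression $B(H)\to B(E^\perp)$ with an invariant state on $B(E^\perp)$. Let $\varphi$ be a weak\* cluster point of the resulting net. It is an invariant state, and $\varphi(P_E)=0$ for every such $E$.

Define a bounded positive operator $D$ by $\langle Dx,y\rangle=\varphi(x\otimes y)$. It commutes with $G$, because $\varphi$ is invariant. It is of trace class, because $\operatorname{tr}(DP)=\varphi(P)\le1$ for every finite-rank projection $P$.

If $D\ne0$, then $D$ has an eigenvalue $\lambda>0$. The eigenspace $E$ is finite-dimensional and invariant, yet $\varphi(P_E)=\lambda\dim E>0$, a contradiction. Hence $D=0$. So $\varphi$ vanishes on rank-one operators, and therefore on compact ones. ∎

**Lemma 2.** *Suppose that an invariant state $\varphi$ on $B(H)$ vanishes on all compact operators. Then for every finite $F\subseteq G$ and every $\delta>0$ there is a density $a$ with*
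$$\|a\|<\delta\qquad\text{and}\qquad\|gag^*-a\|_1<\delta\quad(g\in F).$$

*Proof.* Let $R$ be the real vector space of self-adjoint finite-rank operators. Norm $R\times R^F$ by the maximum of the operator norm of the first coordinate and the trace norms of the others. If the conclusion fails, the convex set
$$\bigl\{\bigl(a,\ (gag^*-a)_{g\in F}\bigr): a\text{ is a density}\bigr\}$$
misses the open $\delta$-ball about $0$. By Hahn–Banach, some continuous linear functional is at least $1$ on this set.

The dual of the compact operators is the trace class, and the dual of the trace class is $B(H)$. So there are a self-adjoint trace-class operator $K$ and self-adjoint operators $T_g\in B(H)$ such that
$$\operatorname{tr}(Ka)+\sum_{g\in F}\operatorname{tr}\bigl(T_g(gag^*-a)\bigr)\ge1$$
for every density $a$. Taking $a=x\otimes x$ for all $x\in S$ gives
$$K+\sum_{g\in F}(g^*T_g\,g-T_g)\ge I.$$
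Applying $\varphi$ gives $0\ge1$, a contradiction. ∎

## 3. A Gaussian estimate

Let $a=\sum_j\lambda_j\,e_j\otimes e_j$ be a positive finite-rank operator, with the $e_j$ orthonormal. The Gaussian vector with covariance $a$ is the finite sum
$$X_a=\sum_j\sqrt{\lambda_j}\,z_j\,e_j,$$
where the $z_j$ are independent standard complex Gaussians. Each $|z_j|^2$ has mean $1$ and variance $1$. For $v\in H$ we have
$$\mathbb E\|X_a\|^2=\operatorname{tr}a,\qquad \mathbb E|\langle X_a,v\rangle|^2=\langle av,v\rangle,\qquad \mathbb E\,e^{i\operatorname{Re}\langle X_a,v\rangle}=e^{-\langle av,v\rangle/4}.$$
The last formula shows that the law of $X_a$ depends only on $a$, and that $gX_a$ has the law of $X_{gag^*}$. It also shows that the sum of independent copies of $X_a$ and $X_b$ has the law of $X_{a+b}$.

**Lemma 3.** *Let $a$ be a density and put $Y=X_a/\|X_a\|$, which is almost surely defined. For every $g\in G$ and every $1$-Lipschitz function $f:H\to\mathbb R$,*
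$$\mathbb E\,|f(gY)-f(Y)|\le 6\|a\|^{1/2}+2\|gag^*-a\|_1^{1/2}.$$

*Proof.* Put $X=X_a$ and $b=gag^*$. For a positive finite-rank operator $c$, write $m(c)=\mathbb Ef(X_c)$.

*The means are close.* Write $a-b=p-q$, where $p$ and $q$ are the positive and negative parts. Adding an independent copy of $X_q$ to $X_a$ shows that
$$|m(a+q)-m(a)|\le\mathbb E\|X_q\|\le(\operatorname{tr}q)^{1/2}.$$
Likewise $|m(b+p)-m(b)|\le(\operatorname{tr}p)^{1/2}$. Since $a+q=b+p$, we get
$$|m(a)-m(b)|\le2\|a-b\|_1^{1/2}.\tag{1}$$

*The fluctuations are small.* We claim that
$$\mathbb E\,|f(X)-m(a)|\le2\|a\|^{1/2}.\tag{2}$$
Only the restriction of $f$ to the finite-dimensional range of $a$ matters. By convolution, this restriction is a uniform limit of smooth $1$-Lipschitz functions. So we may assume it is smooth, with real gradient satisfying $\|\nabla f\|\le1$.

Let $X'$ be an independent copy of $X$, and put $Z(t)=X\cos t+X'\sin t$. By rotation invariance of Gaussians, the pair $(Z(t),\dot Z(t))$ has the law of $(X,X')$ for every $t$. Jensen's inequality and integration along this path give
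$$
\mathbb E|f(X)-m(a)|\le\mathbb E|f(X)-f(X')|
\le\int_0^{\pi/2}\mathbb E\bigl|\langle\dot Z(t),\nabla f(Z(t))\rangle\bigr|\,dt
=\frac\pi2\,\mathbb E\bigl|\langle X',\nabla f(X)\rangle\bigr|.
$$
For fixed $v$ with $\|v\|\le1$ we have $\mathbb E|\langle X',v\rangle|\le\langle av,v\rangle^{1/2}\le\|a\|^{1/2}$. Conditioning on $X$ proves (2).

*Normalising changes little.* The variable $\|X\|^2=\sum_j\lambda_j|z_j|^2$ has mean $1$ and variance $\sum_j\lambda_j^2\le\|a\|$. Hence
$$\mathbb E\|Y-X\|=\mathbb E\bigl|\|X\|-1\bigr|\le\mathbb E\bigl|\|X\|^2-1\bigr|\le\|a\|^{1/2}.\tag{3}$$

Finally,
$$|f(gY)-f(Y)|\le2\|Y-X\|+|f(gX)-m(b)|+|m(b)-m(a)|+|m(a)-f(X)|.$$
Take expectations and use (1), (2) and (3). Estimate (2) also applies to $gX$, whose covariance $b$ satisfies $\|b\|=\|a\|$. ∎

## 4. Proof of the theorem

**(c)⇒(a).** If there is an invariant unit vector, every subset of $S$ containing it is essential. Otherwise the hypothesis of Lemma 1 holds.

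Suppose that non-empty sets $A_1,\dots,A_n$ cover $S$ and that none is essential. Take the union $F$ of the finite sets witnessing this, and the least $\varepsilon$ of the corresponding radii. Then for every $x\in S$ and every $i$ there is $g\in F$ with $\operatorname{dist}(gx,A_i)\ge\varepsilon$.

The functions $f_i=\operatorname{dist}(\cdot,A_i)$ are $1$-Lipschitz on $H$, and at each point of $S$ at least one of them vanishes. Therefore
$$\sum_{i=1}^n\sum_{g\in F}|f_i(gx)-f_i(x)|\ge\varepsilon\qquad\text{for all }x\in S.$$
Given $\delta>0$, take the density $a$ supplied by Lemmas 1 and 2. Substitute $x=X_a/\|X_a\|$ and take expectations. Lemma 3 gives
$$\varepsilon\le8\,n\,|F|\sqrt\delta,$$
which is false for small $\delta$.

**(a)⇒(b).** Fix a finite set $\Phi\subseteq C_u^b(S)$, a finite set $F\subseteq G$ containing the identity, and $\eta>0$. Choose $\varepsilon>0$ so that $\|x-y\|<\varepsilon$ implies $|f(x)-f(y)|\le\eta$ for all $f\in\Phi$.

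Since these functions are bounded, $S$ has a finite cover by sets on which every $f\in\Phi$ oscillates by at most $\eta$. An essential member of this cover gives a point $x\in S$ with
$$|f(gx)-f(x)|\le3\eta\qquad(f\in\Phi,\ g\in F).$$
The evaluations at these points form a net indexed by $(\Phi,F,\eta)$. Any weak\* cluster point of this net is an invariant multiplicative mean.

**(b)⇒(c).** For $T\in B(H)$, the function $x\mapsto\langle Tx,x\rangle$ is bounded and Lipschitz on $S$. It is non-negative if $T\geq 0$, and it equals $1$ if $T=I$. Moreover $\langle g^*Tgx,x\rangle=\langle Tgx,gx\rangle$. So, as observed in [P], every invariant mean $M$ gives an invariant state
$$\varphi_M(T)=M\bigl(x\mapsto\langle Tx,x\rangle\bigr).\tag{4}$$

Now let $M$ be invariant and multiplicative. Define its barycentre $v\in H$ by
$$\langle y,v\rangle=M\bigl(x\mapsto\langle y,x\rangle\bigr)\qquad(y\in H).$$
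The vector $v$ is invariant, so (c) holds if $v\ne0$. If $v=0$, multiplicativity gives
$$\varphi_M(y\otimes y)=M\bigl(x\mapsto|\langle y,x\rangle|^2\bigr)=|\langle y,v\rangle|^2=0\qquad(y\in H).$$
Thus $\varphi_M$ vanishes on all finite-rank projections. In particular $\dim H=\infty$. For each closed invariant subspace $L$ of finite codimension we have $\varphi_M(P_L)=1$, so $T\mapsto\varphi_M(T\oplus0)$ is an invariant state on $B(L)$. ∎

## 5. The remaining main results of [P]

**Corollary 1** ([P, Theorems 7.5 and 7.6]). *The following are equivalent.*

* **(i)** *The representation is amenable.*
* **(ii)** *It has a non-zero finite-dimensional subrepresentation, or $(S,G)$ has the concentration property.*
* **(iii)** *$C_u^b(S)$ has a $G$-invariant mean.*

*Proof.* (i)⇒(ii). If there is no non-zero finite-dimensional subrepresentation, then $\dim H=\infty$ and $H$ is the only subrepresentation of finite codimension. So (c) holds, and hence (a).

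(ii)⇒(iii). In the first case, integrate over the unit sphere of the finite-dimensional subrepresentation against its uniform probability measure. In the second case, use (b).

(iii)⇒(i). Use formula (4). ∎

The last corollary restates the theorem in terms of amenable groups. As in [P], the translation uses [B, Theorem 2.2]. That theorem says that for a locally compact group $G$ the following are equivalent: $G$ is amenable; every non-zero strongly continuous unitary representation of $G$ is amenable; the left regular representation on $L^2(G)$ is amenable. It was not used above.

**Corollary 2** ([P, Theorem 7.4]). *A locally compact group $G$ is amenable if and only if $(S,G)$ has the concentration property for every strongly continuous unitary representation of $G$ on an infinite-dimensional Hilbert space.*

*Proof.* If $G$ is amenable, every such representation satisfies (c). For the converse, finite groups are amenable, so assume $G$ is infinite. Then $L^2(G)$ is infinite-dimensional. By Corollary 1 the regular representation is amenable, and hence so is $G$. ∎
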